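\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem} \setlist{wide, labelindent=0pt}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\renewcommand{\phi}{\varphi}
\let\epsilon\varepsilon
\newcommand{\Compact}{\operatorname{K}}
\newcommand{\Adjointable}{\operatorname{L}}
\newcommand{\Multiplier}{\operatorname{M}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\LAdj}{\operatorname{LAdj}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bra}[1]{{\langle{#1}\vert}}
\newcommand{\ket}[1]{{\vert{#1}\rangle}}
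\newcommand{\ip}[2]{\langle #1\,\vert\,#2\rangle}
\newcommand{\bigip}[2]{\big\langle #1\,\big\vert\,#2\big\rangle}

\title{A short proof of the correspondence between Frobenius $C^*$-algebras and local adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Crisp's theorem that isomorphism classes of Frobenius $C^*$-algebras are in bijection with isomorphism classes of local adjunctions of $C^*$-correspondences. The main estimate comes from applying an approximate identity to the tensor $c\otimes c^*$ and multiplying out. The argument also shows that the second of the two axioms for a Frobenius $C^*$-algebra follows from the first.
\end{abstract}

\section{Introduction}

Frobenius extensions of rings are closely tied to functors whose left and right adjoints agree, as Morita showed in \cite{Morita}. For modules over $C^*$-algebras the existence of an adjoint functor is a strong finiteness condition, which was analysed by Kajiwara, Pinzari and Watatani \cite{KPW}. Clare, Crisp and Higson \cite{CCH} introduced the more flexible notion of \emph{local adjunction}, which takes in examples such as branched covers and parabolic induction. Crisp \cite{Crisp} then found the matching notion of \emph{Frobenius $C^*$-algebra} over a $C^*$-algebra $A$. This is a $C^*$-algebra $C$, with an action of $A$ and a positive bimodule map $\epsilon:C\to A$, such that the Haagerup tensor product $C\otimes^{\h}_A C$ has a bounded approximate identity and a nondegeneracy axiom holds. His main result is a pair of constructions, $\Frob$ and $\LAdj$, that induce mutually inverse bijections
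\[
\{\text{local adjunctions over }A\}/{\cong}\quad\longleftrightarrow\quad
\{\text{Frobenius $C^*$-algebras over }A\}/{\cong}.
\]
We give a simpler proof of this result, for arbitrary $C^*$-algebras and correspondences. Our Proposition \ref{prop:frob} and Theorems \ref{thm:ladj} and \ref{thm:iso} are, respectively, Proposition 3.5 and Theorems 4.2 and 5.2 of \cite{Crisp}.

The only earlier proof that we know of is the one in \cite{Crisp}, and it draws on the theory of operator modules. The approximate identity is found there by identifying $C\otimes^{\h}_A C$ with a $C^*$-algebra, using the adjunction isomorphisms of \cite{CCH} and Blecher's description of the compact operators as a Haagerup tensor product. In the other direction the main task is to bound $\|c\|^2$ by a multiple of $\|\epsilon(c^*c)\|$, for matrices $c$ over $C$. This is done in \cite[Lemmas 4.5 \& 4.7]{Crisp} by deriving a reconstruction formula from the nondegeneracy axiom, and interpreting that formula in an auxiliary Hilbert module over the multiplier algebra of $C$. The argument relies on the equality of the Haagerup and interior tensor norms, on the injectivity of the module Haagerup tensor product, and on Cohen--Hewitt factorisation.

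The proof given here uses none of these results: all that it needs from the Haagerup tensor product is the formula for the norm. Let $\mu:C\otimes^{\h}_A C\to C$ be the multiplication map, and let $(x_\lambda)$ be an approximate identity bounded by $s$. For $c\in C$ the main estimate reads
\[
\|c\|^2=\|\mu(c\otimes c^*)\|=\lim_\lambda\big\|\mu\big(x_\lambda\cdot(c\otimes c^*)\big)\big\|
\leq s\,\|\epsilon\|_{\cb}^{1/2}\,\|\epsilon(c^*c)\|^{1/2}\,\|c\|,
\]
where the last step is the Cauchy--Schwarz inequality for $\epsilon$. The same computation works for matrices. It makes no use of the nondegeneracy axiom, and as a result that axiom turns out to be redundant (Corollary \ref{cor:axioms}); in \cite{Crisp} this was shown for unital $C$. Conversely, once the estimate is known, an approximate identity can be written down directly. Finally, the statements about isomorphism classes all follow from one proposition, saying that $\Frob$ is a complete invariant.

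Several ingredients are borrowed. The definitions and the two constructions are Crisp's. His proof of the estimate also ends with a Cauchy--Schwarz inequality, and his treatment of unital algebras \cite[Remark 4.6]{Crisp} applies $\mu$ to $1\otimes c$. The estimate is a form of the Pimsner--Popa inequality \cite{PP}, and our proof of it can be seen as an approximate version of Watatani's derivation of that inequality from a quasi-basis \cite{Watatani}. For conditional expectations, the passage from the inequality to a local adjunction appears in \cite[Proposition 2.12]{KPW} and \cite[Section 4.3]{CCH}. Lemma \ref{lem:rows} and the construction of $\epsilon_\phi$ in Proposition \ref{prop:frob} follow \cite[1.9, 2.6 \& 2.7]{KPW}; we include the proofs, so that only textbook facts need to be quoted. Section \ref{sec:iso} uses the basic properties of Rieffel's imprimitivity bimodules \cite{Rieffel}.

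\paragraph*{Plan of the paper.} Section \ref{sec:def} contains the definition of Frobenius $C^*$-algebras and the statement of the inequality. We construct $\Frob$ in Section \ref{sec:frob}, after some background on Hilbert modules. In Section \ref{sec:ladj} we prove the main estimate and construct $\LAdj$, and in Section \ref{sec:iso} we show that the two constructions are inverse to one another.

\section{Frobenius $C^*$-algebras and the Pimsner--Popa inequality}\label{sec:def}

An extension of unital rings $A\to C$, together with an $A$-bimodule map $\epsilon:C\to A$, is Frobenius when the product
\begin{equation}\label{eq:product}
(c_1\otimes c_2)\cdot(c_3\otimes c_4)\coloneqq c_1\epsilon(c_2c_3)\otimes c_4
\end{equation}
on $C\otimes^{\alg}_A C$ has an identity element. To state the $C^*$-algebraic version we need some notation.

Fix a $C^*$-algebra $A$. By a \emph{triple over $A$} we mean a $C^*$-algebra $C$, a $*$-homomorphism $\eta$ from $A$ to the multiplier algebra $\Multiplier(C)$, and a positive linear $A$-bimodule map $\epsilon:C\to A$. Here $A$ acts on $C$ through $\eta$, which we omit from formulas.

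All matrices are finite. They may be rectangular, and can always be made square by adding zeros. We write $u^{(n)}$ for the block-diagonal matrix formed from $n$ copies of a matrix $u$; it has the same norm as $u$. The map $\epsilon$ is applied to matrices entrywise. It is completely positive, because $\sum_{i,j}a_i^*\epsilon(c_i^*c_j)a_j=\epsilon(d^*d)\geq 0$ for $a_i\in A$, $c_i\in C$ and $d=\sum_i c_ia_i$. Hence its norms on the spaces $M_n(C)$ have a finite supremum $\|\epsilon\|_{\cb}$. The Cauchy--Schwarz inequality \cite[Proposition 1.1]{Lance} for the semi-inner product $\epsilon(c_1^*c_2)$ on $M_n(C)$ gives
\begin{equation}\label{eq:CS}
\|\epsilon(vc)\|\leq\|\epsilon(vv^*)\|^{1/2}\|\epsilon(c^*c)\|^{1/2}
\leq\|\epsilon\|_{\cb}^{1/2}\,\|v\|\,\|\epsilon(c^*c)\|^{1/2}
\end{equation}
for all matrices $v$ and $c$ over $C$ whose product is defined.

For a row $u$ and a column $v$ over $C$, of the same length, put $u\odot v\coloneqq\sum_i u_i\otimes v_i$. The \emph{Haagerup tensor product} $C\otimes^{\h}_A C$ is the Hausdorff completion of $C\otimes^{\alg}_A C$ in the seminorm
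\begin{equation}\label{eq:haagerup}
\|x\|\coloneqq\inf\{\|u\|\,\|v\|\ |\ x=u\odot v\};
\end{equation}
see \cite[Sections 1.5 \& 3.4]{BLM}. Let $\mu(c_1\otimes c_2)\coloneqq c_1c_2$. The identities
\[
\mu(u\odot v)=uv\qquad\text{and}\qquad (u\odot v)\cdot(u'\odot v')=u\,\epsilon(vu')\odot v'
\]
show that $\|\mu(x)\|\leq\|x\|$ and $\|x\cdot y\|\leq\|\epsilon\|_{\cb}\|x\|\|y\|$. Thus $\mu$ and the product \eqref{eq:product} extend continuously to $C\otimes^{\h}_A C$.

\begin{definition}[{\cite[Definitions 2.2 \& 4.1]{Crisp}}]\label{def:frob}
A triple $(C,\eta,\epsilon)$ is a \emph{Frobenius $C^*$-algebra over $A$} if
\begin{enumerate}[(1)]
\item $C\otimes^{\h}_A C$ has a bounded two-sided approximate identity; and
\item each element of $C$ has the form $ac$, with $a\in\overline{\epsilon(C)}$ and $c\in C$.
\end{enumerate}
An \emph{isomorphism} from $(C',\eta',\epsilon')$ to $(C,\eta,\epsilon)$ is an $A$-bimodule $*$-isomorphism $\rho:C'\to C$ with $\epsilon\rho=\epsilon'$.
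\end{definition}

Both directions of the proof pass through the following condition on a triple, which is a matrix form of the Pimsner--Popa inequality: there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:PP}\tag{PP}
\|c\|^2\leq\kappa\,\|\epsilon(c^*c)\|\qquad\text{for every matrix $c$ over $C$.}
\end{equation}
For conditional expectations, Frank and Kirchberg \cite{FK} showed that it is enough to have such a bound for $1\times1$ matrices. We shall not need their theorem.

\section{From local adjunctions to Frobenius $C^*$-algebras}\label{sec:frob}

In ring theory, the Frobenius extension attached to a two-sided adjunction is the endomorphism ring of a bimodule. In the present setting the endomorphisms are replaced by compact operators. We shall see that \eqref{eq:PP} implies the Frobenius axioms, and that a local adjunction makes the compact operators satisfy \eqref{eq:PP}.

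\subsection{Background on Hilbert modules}

Let $X$ be a right Hilbert module over a $C^*$-algebra $B$. We write $\Adjointable_B(X)$ and $\Compact_B(X)$ for the adjointable and the compact operators on $X$, and recall that $\Adjointable_B(X)=\Multiplier(\Compact_B(X))$ \cite[Theorem 2.4]{Lance}. Every element of $X$ can be written as $y\ip{y}{y}$ with $y\in X$ \cite[Proposition 2.31]{RW}.

An $m\times n$ matrix $x$ over $X$ defines, by matrix multiplication, an operator $\ket{x}:B^n\to X^m$, whose adjoint we denote by $\bra{x}$. For matrices of compatible sizes we obtain
\[
\ip{x}{y}=\Big[\sum_k\ip{x_{ki}}{y_{kj}}\Big]_{i,j}\qquad\text{and}\qquad
\ket{x}\bra{y}=\Big[\sum_k\ket{x_{ik}}\bra{y_{jk}}\Big]_{i,j},
\]
which are matrices over $B$ and over $\Compact_B(X)$ respectively. The canonical norm of $x$ is the operator norm of $\ket{x}$, so
\begin{equation}\label{eq:Cstar}
\|x\|^2=\|\ip{x}{x}\|=\big\|\ket{x}\bra{x}\big\|.
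\end{equation}
The operators $\ket{x}\bra{y}$, for rows $x$ and $y$ of equal length, form a dense linear subspace of $\Compact_B(X)$.

\begin{lemma}\label{lem:rows}
There is a net of rows $w_\lambda$ over $X$, with $\|w_\lambda\|\leq1$, such that the operators $p_\lambda=\ket{w_\lambda}\bra{w_\lambda}$ satisfy $p_\lambda x\to x$ for all $x\in X$, and hence $p_\lambda k\to k$ for all $k\in\Compact_B(X)$.
\end{lemma}

\begin{proof}
Given $\delta>0$ and a finite subset of $X$, arranged in a row $z$, put $t=\ket{z}\bra{z}$ and $w=(\delta+t)^{-1/2}z$. Then $p=\ket{w}\bra{w}=t(\delta+t)^{-1}$ is a contraction, and $\|z-pz\|^2=\|\delta^2t(\delta+t)^{-2}\|\leq\delta$. Now let the subset increase and let $\delta\to0$.
\end{proof}

A \emph{$C^*$-correspondence} ${}_AF_B$ is a Hilbert $B$-module $F$ with a nondegenerate $*$-homomorphism $\eta_F:A\to\Adjointable_B(F)$. A conjugate-linear map $\phi$ between Hilbert modules is extended to matrices by $\phi(f)_{ij}\coloneqq\phi(f_{ji})$, and $\|\phi\|_{\cb}$ denotes the supremum of the norms of these extensions.

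\begin{definition}[{\cite{CCH}, \cite[Definition 3.3]{Crisp}}]
A \emph{local adjunction over $A$} is a conjugate-linear bijection $\phi:{}_AF_B\to{}_BE_A$ between $C^*$-correspondences, for some $C^*$-algebra $B$, such that $\|\phi\|_{\cb}$ and $\|\phi^{-1}\|_{\cb}$ are finite and $\phi(afb)=b^*\phi(f)a^*$ for $a\in A$, $f\in F$ and $b\in B$.
\end{definition}

Letting $a$ or $b$ run through an approximate identity gives $\phi(fb)=b^*\phi(f)$ and $\phi(af)=\phi(f)a^*$. Because of the transposition, these identities hold for matrices too.

\subsection{The construction of $\Frob$}

\begin{lemma}\label{lem:PP-to-frob}
Let $(C,\eta,\epsilon)$ be a triple satisfying \eqref{eq:PP}. The inner product $\ip{c}{d}\coloneqq\epsilon(c^*d)$ makes the bimodule ${}_CC_A$ into a $C^*$-correspondence $C^\epsilon$, and $C$ is a Frobenius $C^*$-algebra over $A$.
\end{lemma}

\begin{proof}
For every matrix $c$ over $C$ we have
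\begin{equation}\label{eq:equivalent}
\kappa^{-1}\|c\|^2\leq\|\epsilon(c^*c)\|\leq\|\epsilon\|_{\cb}\|c\|^2.
\end{equation}
So $C^\epsilon$ is a Hilbert $A$-module, whose norm is equivalent to the $C^*$-norm. Left multiplication is a nondegenerate $*$-representation of $C$ on this module. For $c\in C$ we can write $c^*=d\ip{d}{d}$ in $C^\epsilon$; then $c=\epsilon(d^*d)d^*$, which gives axiom (2).

For axiom (1), apply Lemma \ref{lem:rows} to $C^\epsilon$. We obtain rows $w_\lambda$ over $C$ with $\|\epsilon(w_\lambda^*w_\lambda)\|\leq1$ and $w_\lambda\epsilon(w_\lambda^*c)\to c$ for all $c\in C$. By \eqref{eq:haagerup} and \eqref{eq:PP}, the tensors $x_\lambda\coloneqq w_\lambda\odot w_\lambda^*$ have norm at most $\kappa$. For $c,d\in C$ both
\[
x_\lambda\cdot(c\otimes d)=w_\lambda\epsilon(w_\lambda^*c)\otimes d
\qquad\text{and}\qquad
(c\otimes d)\cdot x_\lambda=c\otimes\big(w_\lambda\epsilon(w_\lambda^*d^*)\big)^*
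\]
converge to $c\otimes d$. Since the net is bounded and the elementary tensors have dense span, $(x_\lambda)$ is an approximate identity.
\end{proof}

\begin{proposition}\label{prop:frob}
Let $\phi:{}_AF_B\to{}_BE_A$ be a local adjunction. There is a unique bounded linear map $\epsilon_\phi:\Compact_B(F)\to A$ such that
\begin{equation}\label{eq:eps}
\epsilon_\phi\big(\ket{f}\bra{g}\big)=\ip{\phi(f)}{\phi(g)}
\end{equation}
for all $f,g\in F$, and $\Frob(\phi)\coloneqq(\Compact_B(F),\eta_F,\epsilon_\phi)$ is a Frobenius $C^*$-algebra over $A$.
\end{proposition}

\begin{proof}
Choose $w_\lambda$ and $p_\lambda$ for $F$ as in Lemma \ref{lem:rows}. Let $f$ and $g$ be rows over $F$ of equal length, and put $k=\ket{f}\bra{g}$ and $b=\ip{g}{w_\lambda}$. Then $kw_\lambda=fb$ and $p_\lambda g=w_\lambda b^*$, so
\[
\ip{\phi(f)}{\phi(p_\lambda g)}=\ip{\phi(f)}{b\,\phi(w_\lambda)}=\ip{\phi(kw_\lambda)}{\phi(w_\lambda)}.
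\]
Passing to the limit gives $\|\ip{\phi(f)}{\phi(g)}\|\leq\|\phi\|_{\cb}^2\|k\|$. Hence \eqref{eq:eps} determines a well-defined bounded linear map on $\Compact_B(F)$. It is an $A$-bimodule map, because $\phi(af)=\phi(f)a^*$.

Comparing entries shows that \eqref{eq:eps} holds for matrices over $F$. In view of \eqref{eq:Cstar}, every matrix of the form $t=\ket{f}\bra{f}$ therefore satisfies
\[
\epsilon_\phi(t)\geq0\qquad\text{and}\qquad
\|t\|=\|f\|^2\leq\|\phi^{-1}\|_{\cb}^2\|\phi(f)\|^2=\|\phi^{-1}\|_{\cb}^2\|\epsilon_\phi(t)\|.
\]
If $c\in M_n(\Compact_B(F))$, then $c^*c=\lim_\lambda c^*p_\lambda^{(n)}c$ is a limit of such matrices: take $f=c^*w_\lambda^{(n)}$. Thus $\epsilon_\phi$ is positive and satisfies \eqref{eq:PP}, and Lemma \ref{lem:PP-to-frob} applies.
\end{proof}

\section{From Frobenius $C^*$-algebras to local adjunctions}\label{sec:ladj}

A Frobenius extension of rings $A\to C$ is recovered from the pair of bimodules ${}_AC_C$ and ${}_CC_A$. The same pair serves for $C^*$-algebras, with the inner products $c^*d$ and $\epsilon(c^*d)$.

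\begin{theorem}\label{thm:ladj}
If $C$ is a Frobenius $C^*$-algebra over $A$, then ${}_AC_C$ and ${}_CC^\epsilon_A$ are $C^*$-correspondences, and
\[
\LAdj(C):{}_AC_C\to{}_CC^\epsilon_A,\qquad c\mapsto c^*,
\]
is a local adjunction satisfying $\Frob\LAdj(C)\cong C$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:ladj}}

\begin{lemma}\label{lem:key}
Let $(C,\eta,\epsilon)$ be a triple over $A$. If $C\otimes^{\h}_A C$ has a left approximate identity $(x_\lambda)$ with $\|x_\lambda\|\leq s$, then $\|c\|^2\leq s^2\|\epsilon\|_{\cb}\|\epsilon(c^*c)\|$ for every matrix $c$ over $C$.
\end{lemma}

\begin{proof}
Fix a nonzero $c\in M_n(C)$, and consider the bounded linear map
\[
T:C\otimes^{\h}_A C\to M_n(C),\qquad
T(x)_{ij}\coloneqq\sum_k\mu\big(x\cdot(c_{ik}\otimes (c_{jk})^*)\big).
\]
Since $(x_\lambda)$ is a left approximate identity, $T(x_\lambda)\to cc^*$. On the other hand \eqref{eq:product} gives $T(u\odot v)=u^{(n)}\epsilon(v^{(n)}c)\,c^*$, so \eqref{eq:CS} yields
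\[
\|T(u\odot v)\|\leq\|u\|\,\|v\|\,\|\epsilon\|_{\cb}^{1/2}\,\|\epsilon(c^*c)\|^{1/2}\,\|c\|.
\]
By \eqref{eq:haagerup} this bounds the norm of $T$, and so
\[
\|c\|^2=\lim_\lambda\|T(x_\lambda)\|\leq s\,\|\epsilon\|_{\cb}^{1/2}\,\|\epsilon(c^*c)\|^{1/2}\,\|c\|.
\]
Divide by $\|c\|$ and square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladj}]
Axiom (2) makes ${}_AC_C$ a correspondence. Lemma \ref{lem:key} gives \eqref{eq:PP}, so $C^\epsilon$ is a correspondence by Lemma \ref{lem:PP-to-frob}. The map $\phi(c)=c^*$ satisfies $\phi(acd)=d^*\phi(c)a^*$. Its extension to $M_n(C)$ is the usual isometric involution, so \eqref{eq:equivalent} shows that $\phi:C\to C^\epsilon$ and its inverse are completely bounded. Thus $\phi$ is a local adjunction. The standard $*$-isomorphism $\Compact_C(C)\cong C$, $\ket{c}\bra{d}\mapsto cd^*$, is an $A$-bimodule map, and it carries $\epsilon_\phi$ to $\epsilon$ because $\ip{\phi(c)}{\phi(d)}=\epsilon(cd^*)$.
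\end{proof}

\subsection{Redundancy of the second axiom}

\begin{corollary}\label{cor:axioms}
For a triple $(C,\eta,\epsilon)$ over $A$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $C$ is a Frobenius $C^*$-algebra over $A$;
\item $C\otimes^{\h}_A C$ has a bounded left approximate identity;
\item the inequality \eqref{eq:PP} holds for some $\kappa$.
\end{enumerate}
In particular, axiom \textup{(1)} of Definition \ref{def:frob} implies axiom \textup{(2)}.
\end{corollary}

\begin{proof}
Clearly (a) implies (b). Lemma \ref{lem:key} shows that (b) implies (c), and Lemma \ref{lem:PP-to-frob} that (c) implies (a).
\end{proof}

\section{Isomorphism classes}\label{sec:iso}

Local adjunctions over $A$ are compared by changing the second algebra through a Morita equivalence. In this section $\otimes$ is the interior tensor product of correspondences, whose inner product is $\ip{f_1\otimes g_1}{f_2\otimes g_2}=\ip{g_1}{\ip{f_1}{f_2}g_2}$. (The same Hilbert module is written with $\otimes^{\h}$ in \cite{Crisp}.)

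For a Hilbert $B$-module $F$, let $I_F\subseteq B$ be the closed span of the inner products; note that $F=FI_F$. Given closed ideals $I'\subseteq B'$ and $I\subseteq B$, a correspondence ${}_{B'}G_B$ is called a \emph{Morita equivalence from $I'$ to $I$} when $I_G=I$ and $\eta_G$ maps $I'$ isomorphically onto $\Compact_B(G)$. In that case $G^\star=\{\bra{g}\ |\ g\in G\}$ is a Morita equivalence from $I$ to $I'$. Its actions are $b\bra{g}b'=\bra{{b'}^*gb^*}$, and the inner product of $\bra{g_1}$ with $\bra{g_2}$ is the element of $I'$ that acts on $G$ as $\ket{g_1}\bra{g_2}$. The tensor product of equivalences from $I''$ to $I'$ and from $I'$ to $I$ is an equivalence from $I''$ to $I$. For these facts see \cite{Rieffel} or \cite[Chapter 3]{RW}.

\begin{definition}[{\cite[Definition 5.1]{Crisp}}]\label{def:iso}
Two local adjunctions $\phi':{}_AF'_{B'}\to{}_{B'}E'_A$ and $\phi:{}_AF_B\to{}_BE_A$ are \emph{isomorphic}, written $\phi'\cong\phi$, if there exist a Morita equivalence ${}_{B'}G_B$ from $I_{F'}$ to $I_F$, and unitary bimodule maps $\alpha:F'\otimes_{B'}G\to F$ and $\beta:G^\star\otimes_{B'}E'\to E$, such that
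\begin{equation}\label{eq:beta}
\beta\big(\bra{g}\otimes\phi'(f)\big)=\phi\alpha(f\otimes g)\qquad(f\in F',\ g\in G).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:invariant}
We have $\phi'\cong\phi$ if and only if $\Frob(\phi')\cong\Frob(\phi)$.
\end{proposition}

\begin{proof}
Write $C'=\Compact_{B'}(F')$ and $C=\Compact_B(F)$. Suppose that we are given just $G$ and $\alpha$ as in Definition \ref{def:iso}. They define an $A$-bimodule $*$-homomorphism
\[
\rho:C'\to\Adjointable_B(F),\qquad\rho(k)\coloneqq\alpha(k\otimes\id_G)\alpha^*.
\]
We claim that $\rho$ is an isomorphism onto $C$, and that $\beta$ exists if and only if $\epsilon_\phi\rho=\epsilon_{\phi'}$.

Take $f_1,f_2\in F'$ and $g_1,g_2\in G$. Let $r\in I_{F'}$ be the element acting on $G$ as $\ket{g_1}\bra{g_2}$, and put $k=\ket{f_1r}\bra{f_2}$. Evaluation on elementary tensors shows that $k\otimes\id_G=\ket{f_1\otimes g_1}\bra{f_2\otimes g_2}$, and so
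\[
\rho(k)=\ket{\alpha(f_1\otimes g_1)}\bra{\alpha(f_2\otimes g_2)}.
\]
These operators $k$ have dense span in $C'$, and their images have dense span in $C$, so $\rho(C')=C$. If $\rho(t)=0$ and $f\in F'$, then $\ip{tf}{tf}\in I_{F'}$ acts as zero on $G$, whence $tf=0$. So $\rho$ is injective. Next, with $k$ as above, \eqref{eq:eps} gives
\begin{align*}
\epsilon_{\phi'}(k)&=\ip{\phi'(f_1)}{r\,\phi'(f_2)}
=\bigip{\bra{g_1}\otimes\phi'(f_1)}{\bra{g_2}\otimes\phi'(f_2)},\\
\epsilon_\phi\rho(k)&=\bigip{\phi\alpha(f_1\otimes g_1)}{\phi\alpha(f_2\otimes g_2)}.
\end{align*}
The vectors $\bra{g}\otimes\phi'(f)$ and $\phi\alpha(f\otimes g)$ have dense spans in $G^\star\otimes_{B'}E'$ and $E$. Hence \eqref{eq:beta} defines a unitary $\beta$ exactly when $\epsilon_\phi\rho=\epsilon_{\phi'}$. Such a unitary is automatically a bimodule map, since replacing $(f,g)$ by $(a^*f,gb^*)$ multiplies each of the two vectors by $b$ on the left and by $a$ on the right. This proves the claim.

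It remains to show that every $A$-bimodule $*$-isomorphism $\sigma:C'\to C$ is the map $\rho$ of some pair $(G,\alpha)$. The module $F'$ is a Morita equivalence from $C'$ to $I_{F'}$, and $\sigma$ makes $F$ into one from $C'$ to $I_F$. So $G\coloneqq(F')^\star\otimes_{C'}F$ is a Morita equivalence from $I_{F'}$ to $I_F$. Define
\[
\alpha\big(f_1\otimes\bra{f_2}\otimes z\big)\coloneqq\sigma\big(\ket{f_1}\bra{f_2}\big)z
\qquad(f_1,f_2\in F',\ z\in F).
\]
The inner product of $f_1\otimes\bra{f_2}\otimes z$ with $f_3\otimes\bra{f_4}\otimes z'$ is
\[
\bigip{z}{\sigma\big(\ket{f_2}\ip{f_1}{f_3}\bra{f_4}\big)z'},
\]
which is also the inner product of their images. The images have dense span in $F$ by Lemma \ref{lem:rows}, so $\alpha$ extends to a unitary $F'\otimes_{B'}G\to F$. It commutes with $A$ because $\sigma$ does, and its formula shows that $\alpha(k\otimes\id_G)=\sigma(k)\alpha$ for all $k\in C'$. Thus $\rho=\sigma$.
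\end{proof}

\begin{theorem}\label{thm:iso}
For all Frobenius $C^*$-algebras $C$ and $D$ over $A$, and every local adjunction $\phi$ over $A$:
\begin{enumerate}[\rm(1)]
\item $C\cong\Frob\LAdj(C)$;
\item $\phi\cong\LAdj\Frob(\phi)$;
\item $C\cong D$ if and only if $\LAdj(C)\cong\LAdj(D)$.
\end{enumerate}
The constructions $\Frob$ and $\LAdj$ induce mutually inverse bijections on isomorphism classes.
\end{theorem}

\begin{proof}
Part (1) is contained in Theorem \ref{thm:ladj}. Applying it to $\Frob(\phi)$ shows that $\phi$ and $\LAdj\Frob(\phi)$ have isomorphic Frobenius $C^*$-algebras, so Proposition \ref{prop:invariant} gives (2). By the same proposition, $\LAdj(C)\cong\LAdj(D)$ if and only if $\Frob\LAdj(C)\cong\Frob\LAdj(D)$, and together with (1) this gives (3). Finally, both constructions are well defined on isomorphism classes by Proposition \ref{prop:invariant} and (3), and they are mutually inverse by (1) and (2).
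\end{proof}

\begin{thebibliography}{KPW04}

\bibitem[BLM04]{BLM}
D.~P. Blecher and C.~Le~Merdy.
\newblock \emph{Operator algebras and their modules---an operator space approach}.
\newblock London Math. Soc. Monographs (N.S.) 30. Oxford University Press, 2004.

\bibitem[CCH18]{CCH}
P.~Clare, T.~Crisp, and N.~Higson.
\newblock Adjoint functors between categories of Hilbert $C^*$-modules.
\newblock \emph{J. Inst. Math. Jussieu}, 17:453--488, 2018. arXiv:1409.8656.

\bibitem[Cri21]{Crisp}
T.~Crisp.
\newblock Frobenius $C^*$-algebras and local adjunctions of $C^*$-correspondences.
\newblock arXiv:2108.08345. Our citations and comparisons refer to the version of August 2021.

\bibitem[FK98]{FK}
M.~Frank and E.~Kirchberg.
\newblock On conditional expectations of finite index.
\newblock \emph{J. Operator Theory}, 40:87--111, 1998.

\bibitem[KPW04]{KPW}
T.~Kajiwara, C.~Pinzari, and Y.~Watatani.
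\newblock Jones index theory for Hilbert $C^*$-bimodules and its equivalence with conjugation theory.
\newblock \emph{J. Funct. Anal.}, 215:1--49, 2004. arXiv:math/0301259.

\bibitem[Lan95]{Lance}
E.~C. Lance.
\newblock \emph{Hilbert $C^*$-modules}.
\newblock London Math. Soc. Lecture Note Series 210. Cambridge University Press, 1995.

\bibitem[Mor65]{Morita}
K.~Morita.
\newblock Adjoint pairs of functors and Frobenius extensions.
\newblock \emph{Sci. Rep. Tokyo Kyoiku Daigaku Sect. A}, 9:40--71, 1965.

\bibitem[PP86]{PP}
M.~Pimsner and S.~Popa.
\newblock Entropy and index for subfactors.
\newblock \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 19:57--106, 1986.

\bibitem[Rie74]{Rieffel}
M.~A. Rieffel.
\newblock Induced representations of $C^*$-algebras.
\newblock \emph{Adv. Math.}, 13:176--257, 1974.

\bibitem[RW98]{RW}
I.~Raeburn and D.~P. Williams.
\newblock \emph{Morita equivalence and continuous-trace $C^*$-algebras}.
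\newblock Math. Surveys and Monographs 60. American Mathematical Society, 1998.

\bibitem[Wat90]{Watatani}
Y.~Watatani.
\newblock Index for $C^*$-subalgebras.
\newblock \emph{Mem. Amer. Math. Soc.}, 83(424), 1990.

\end{thebibliography}

\end{document}
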